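# Sharp switching rates in bistable open quantum systems: prefactors and proofs for Kerr oscillators and cat qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dissipative gap of bistable single-mode systems with hidden time-reversal symmetry, including its prefactor, and prove that the relative error vanishes at large photon number. The general formula holds under an explicit condition on two paths in the phase plane. We obtain it without further conditions throughout the bistable regions of the one-photon and two-photon driven Kerr oscillators. For a cat qubit with fixed loss rates, Kerr non-linearity and detuning, the gap is asymptotic to $4|K_2|N^{2\,\mathrm{Re}\,c}e^{-2N}/|\Gamma(c)|^2$. Here $N$ is the cat size, $K_2$ is the complex non-linearity, and $c$ is minus the ratio of the complex detuning to $K_2$. The proof rests on an identity relating the weight of complex-P coherences to the contraction rate of the mean-field flow.

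*Introduction.*—A driven nonlinear oscillator with two stable states switches between them at a rate that is exponentially small in the photon number. This rate sets the lifetime of the dim and bright states of a Kerr resonator and the bit-flip time of a cat qubit. Carde *et al.* [1] computed its exponent for systems with hidden time-reversal symmetry (HTRS) [2], using a time-reversed saddle point of the Keldysh action. They fitted the prefactor to numerical data, and chose the branch of a logarithm in the exponent in the same way.

Several other approaches give part of the answer. For two-photon driving, Kramers prefactors have been derived in a potential-barrier approximation [3–5], which fails when the detuning and single-photon loss are small [5]. That regime has been treated perturbatively [6,7]. For the one-photon driven oscillator, instantons have been computed numerically [8]. Noachtar and Clerk conjectured that the exponent can be read from a purification of the steady state [9], and Ref. [10] lists the prefactor of quantum activation as an open task. The closest rigorous result is that of Liang and Robin [11]. They prove an exponentially small upper bound on the gap of a dissipative cat qubit with weak single-photon loss and no Kerr term or detuning.

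In this Letter we prove asymptotic equalities for the gap. They fix the branch of the exponent, give the prefactor in closed form, and cover the regime between perturbation theory and Kramers theory. We follow the flux-over-population idea of classical rate theory [12], where such laws are known rigorously [13]. The difficulty is that the complex-P function is not a probability density, so the classical estimates do not apply. Proofs are given in the Supplementary Material (SM).

*Setup.*—We take the model of Ref. [1] and make its large parameter $N$ explicit:

$$\mathbf L\rho=-i[H,\rho]+\kappa_1\mathbf D_a\rho+\frac{\kappa_2}{N}\mathbf D_{a^2}\rho,$$

$$H=\Delta a^\dagger a-\frac{K}{2N}a^{\dagger2}a^2+\Big(\sqrt N\Lambda_1a^\dagger+\Lambda_2a^{\dagger2}+\frac{\Lambda_3}{\sqrt N}a^{\dagger2}a+\mathrm{h.c.}\Big).\tag{1}$$

Here $\mathbf D_X\rho=X\rho X^\dagger-\{X^\dagger X,\rho\}/2$. We set $K_1=\Delta-i\kappa_1/2$ and $K_2=K+i\kappa_2$, and assume $\kappa_1>0$, $\kappa_2\ge0$ and $K_2\ne0$. We also write $k=-K_1/K_2$ and $c=Nk$. The signs of the loss rates imply $k\notin(-\infty,0]$.

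The amplitude $z=\langle a\rangle/\sqrt N$ has the mean-field equation

$$\dot z=b(z)=2z^*D(z)+A(z),\tag{2}$$

$$D(z)=\tfrac i2K_2z^2-i\Lambda_3z-i\Lambda_2,\qquad A(z)=-i(K_1z+\Lambda_3^*z^2+\Lambda_1).$$

We call the system *bistable* if $b$ has exactly three zeros, all hyperbolic: two sinks $z_1,z_2$ and a saddle $z_u$. Let $J_j$ be the Jacobian of the flow at $z_j$, and $\mu$ the positive eigenvalue of $J_u$. The potential of Ref. [1] is

$$\Phi(z)=2|z|^2+2\,\mathrm{Re}\,\Psi(z),\qquad \Psi'=A/D.\tag{3}$$

It is multivalued around the zeros of $D$, which we write as $z_c\pm z_a$.

We consider two limits $N\to\infty$.

- **(S) Semiclassical limit.** All other parameters in Eq. (1) are fixed.
- **(C) Cat limit.** Here $\Lambda_1=\Lambda_3=0$, $\kappa_2>0$, and both $2\Lambda_2=K_2$ and $c$ are fixed. After multiplying $\mathbf L$ by $N$, this describes increasing the two-photon drive of a given device.

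The generator acts on operators with $\|(1+\hat n)\rho(1+\hat n)\|_1<\infty$, where $\hat n=a^\dagger a$. The symbol $\simeq$ means that a ratio tends to one.

*Switching rates.*—Call a piecewise smooth path starting at $z_u$ *admissible for* $z_i$ if, with $\Phi$ continued along it:

1. The path passes smoothly through $z_i$, where $\Phi$ has its unique, nondegenerate maximum. We denote the rise from the start to this maximum by $\delta\Phi_i$.
2. The final value of $\Phi$ is below the initial value.
3. The path avoids the two arcs $z_c\pm z_ae^{-iK_2s/4}$, $0\le s\le s_0$, for some $s_0>2\delta\Phi_i/\kappa_1$.

**Theorem 1.** *Consider a bistable system in limit (S), with an admissible path for each sink. For large $N$, the spectrum of $\mathbf L$ with real part above $-1/N$ consists of two simple eigenvalues, $0$ and $-\lambda$. They satisfy*

$$\lambda\simeq\Gamma_1+\Gamma_2,\qquad \Gamma_i=\frac{\mu}{2\pi}\left|\frac{D(z_i)}{D(z_u)}\right|\sqrt{\frac{\det J_i}{|\det J_u|}}\;e^{-N\delta\Phi_i}.\tag{4}$$

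*The steady-state population of the basin of $z_1$ is $\Gamma_2/(\Gamma_1+\Gamma_2)+o(1)$.*

Thus $\Gamma_i$ is the rate of escape from $z_i$, up to an error $o(\lambda)$. With this normalization the gap is the sum of the two rates, whereas Ref. [1] uses their average.

*Descending curves.*—Let $|x\rangle$ be the normalized coherent state of amplitude $\sqrt Nx$. The complex-P representation [14,15] expands the steady state in the operators $|x\rangle\langle x'|$. In trace norm, each has weight proportional to $e^{NG}$, where

$$G(x,x')=\tfrac12|x+x'|^2+\mathrm{Re}\,[\Psi(x)+\Psi(x')],\qquad G(z,z)=\Phi(z).\tag{5}$$

To isolate one well we cut the integration surface along a curve through the saddle. The flux across the cut is governed by the saddle if $G$ decreases along that curve. Such curves are supplied by the equations

$$\frac{dx}{ds}=\frac{D(x)}{x-x'},\qquad \frac{dx'}{ds}=\frac{D(x')}{x'-x}.\tag{6}$$

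Put $m=(x+x')/2$. Since $D$ and $A$ are quadratic, $dm/ds=D'(m)/2$ and $d[\Psi(x)+\Psi(x')]/ds=A'(m)$. Therefore

$$\frac{dG}{ds}=\mathrm{Re}\,[2m^*D'(m)+A'(m)]=\tfrac12\operatorname{div}b(m)=-\frac{\kappa_1}{2}-2\kappa_2|m|^2.\tag{7}$$

The weight decreases at half the rate at which the mean-field flow contracts area. Attaching one such curve to each point of an admissible path gives a surface with its population at $z_i$ and its outgoing flux at $z_u$. The ratio of flux to population is $\Gamma_i$.

*Driven Kerr oscillator.*—For one-photon driving the admissible paths can be written down.

**Theorem 2.** *Let $\Lambda_2=\Lambda_3=0$, and suppose that $n|n+k|^2=|\Lambda_1/K_2|^2$ has three positive roots $n_1<n_u<n_2$. Then Theorem 1 applies, with*

$$\Gamma_i=\frac{\mu}{2\pi}\frac{n_i}{n_u}\sqrt{\frac{n_2-n_1}{|n_j-n_u|}}\,\exp\left[-2N\int_{n_u}^{n_i}\ln\frac{|\Lambda_1/K_2|^2}{n|n+k|^2}\,dn\right],\tag{8}$$

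*where $\{i,j\}=\{1,2\}$ and*

$$\mu=\sqrt{\bar\kappa^2+|K_2|^2(n_u-n_1)(n_2-n_u)}-\bar\kappa,\qquad \bar\kappa=\tfrac12\kappa_1+2\kappa_2n_u.$$

This determines the two prefactors fitted in Fig. 2 of Ref. [1]. The exponent is a one-dimensional barrier in the photon number, of the kind proposed in Ref. [9]. Admissibility persists under small changes of the parameters, so Theorem 1 also covers an open set of models with all three drives present.

*Cat qubits.*—For a pure two-photon drive we can choose $N$ and the phase of $a$ so that $2\Lambda_2=K_2$. The system is then bistable for $|k|<1$.

**Theorem 3.** *Let $\Lambda_1=\Lambda_3=0$ and $2\Lambda_2=K_2$. In limit (S) with $|k|<1$, and in limit (C), the spectrum has the structure stated in Theorem 1, and*

$$\lambda\simeq\frac{2\mu}{Z\sqrt{N^2-|c|^2}},\qquad Z=\sum_{l\ge0}\frac{(2N)^{2l}}{(2l)!}\left|\mathrm B\big(l+\tfrac12,c\big)\right|^2.\tag{9}$$

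*Here $\mathrm B$ is the Beta function and $\mu=\sqrt{|K_2|^2-\Delta^2}-\kappa_1/2$.*

In limit (S), let $\nu>0$ solve $|\nu+c|=N$. Equation (9) becomes Eq. (4) with $N\delta\Phi_i=2\int_0^\nu\ln(N/|t+c|)\,dt$. This proves a Kramers law of the type proposed in Refs. [3–5]. Setting $\kappa_1=0$ in the resulting expression reproduces the prefactor of Ref. [5].

In limit (C) the result takes a different form. Return to unscaled device parameters, so that $N=|2\Lambda_2/K_2|$ and $c=-K_1/K_2$. The gap, which is twice the bit-flip rate, is

$$\boxed{\;\lambda_{\rm cat}\simeq\frac{4|K_2|}{|\Gamma(c)|^2}\,N^{2\,\mathrm{Re}\,c}\,e^{-2N}\;}\qquad 2\,\mathrm{Re}\,c=\frac{\kappa_1\kappa_2-2\Delta K}{K^2+\kappa_2^2},\tag{10}$$

where $\Gamma(c)$ is Euler's function. For the generator $\kappa_2\mathbf D_{a^2-\alpha^2}+\kappa_1\mathbf D_a$ of Ref. [11], this reads

$$\lambda_{\rm cat}\simeq\frac{4\kappa_2\,\alpha^{2\kappa_1/\kappa_2}}{\Gamma(\kappa_1/2\kappa_2)^2}\,e^{-2\alpha^2}\qquad\text{for every fixed }\kappa_1/\kappa_2>0.\tag{11}$$

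The leading term of Eq. (10) at small $c$ is $4|K_1|^2e^{-2N}/|K_2|$. This has the form of the perturbative results [6,7], and of their extension to $K\neq0$ guessed in Ref. [5]. Equation (10) shows that a fixed $c$ multiplies this law by a power of the cat size. At weak dissipation, the zeros of $1/\Gamma(c)$ give dips near $\Delta=K,2K,\dots$. Such dips appear in the numerics of Ref. [5] but not in the Kramers formula.

*Conclusion.*—We have obtained the gap, with its prefactor, for the one-photon and two-photon driven oscillators and for cat qubits. For arbitrary combinations of the three drives, Theorem 1 requires admissible paths, and we have not shown that they always exist. The errors are not claimed to be uniform near bifurcations or as $\kappa_1\to0$, whereas the upper bound of Ref. [11] is uniform in small $\kappa_1$. Noise that breaks HTRS, such as dephasing, is outside the scope of these results.

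---

# SUPPLEMENTARY MATERIAL

Sections I–III reduce the long-time dynamics to two states, without using HTRS. Section IV computes the flux through the saddle. Sections V–VII prove Theorems 1–3.

Throughout, $C$ and $c_0$ are positive constants independent of $N$, whose values may change from line to line. In limit (C), the symbols $b$, $z_j$ and $J_j$ refer to the limiting flow $b=iK_2z^*(z^2-1)$. This flow is bistable, with $z_{1,2}=\pm1$ and $z_u=0$.

## I. Mean-field flow and Husimi function

If $\kappa_2=0$, a displacement removes $\Lambda_3$, so in that case we take $\Lambda_3=0$. Then $\mathbf L^\dagger(1+\hat n)^j\le C_{j,N}(1+\hat n)^j$ for all $j$. By Ref. [16], a polynomial Lindbladian with these bounds generates a semigroup of channels that is strongly continuous in each norm $\|(1+\hat n)^{j/2}\rho(1+\hat n)^{j/2}\|_1$. We may therefore compute with states having all moments and extend by density.

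Let $V_\infty=|z|^4$ if $\kappa_2>0$. If $\kappa_2=0$, let $V_\infty$ be $-2/K$ times the classical Hamiltonian. In both cases $V_\infty\sim|z|^4$, and $b\cdot\nabla V_\infty\le-c_0|z|^4$ at large $|z|$.

Since $\operatorname{div}b=-\kappa_1-4\kappa_2|z|^2$, there are no periodic orbits or homoclinic loops. Every orbit therefore converges to a fixed point. The stable manifold of $z_u$, called the separatrix, is a smooth curve separating the two basins $\mathcal B_1$ and $\mathcal B_2$.

After adding a source at infinity, the flow is Morse–Smale without closed orbits. By Meyer's theorem [17], such a flow has a smooth function that decreases strictly along nonconstant orbits. Near each fixed point its rate of decrease is at least proportional to the squared distance. Patching this function to a multiple of $V_\infty$ gives $V\asymp1+|z|^4$ with

$$b\cdot\nabla V\le-c_0q,\qquad q(z)=\min_j|z-z_j|^2.$$

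Define $\mathrm{Op}(\varphi)=\frac N\pi\int\varphi(z)|z\rangle\langle z|\,d^2z$. Then $\langle\varphi\rangle=\mathrm{Tr}[\rho\,\mathrm{Op}(\varphi)]$ is the average of $\varphi$ in the Husimi probability measure $Q$ of $\rho$.

The products $a\,\mathrm{Op}(\varphi)$, $\mathrm{Op}(\varphi)a^\dagger$, $a^\dagger\mathrm{Op}(\varphi)$ and $\mathrm{Op}(\varphi)a$ are obtained by applying to $\varphi$, respectively, $\sqrt N$ times

$$z,\qquad z^*,\qquad z^*-N^{-1}\partial_z,\qquad z-N^{-1}\partial_{z^*}.$$

Hence $\mathbf L^\dagger\mathrm{Op}(\varphi)=\mathrm{Op}(\mathcal G\varphi)$ exactly, with

$$\mathcal G=b\cdot\nabla+\sum_{1\le|\beta|\le4}N^{-\max(1,|\beta|-1)}p_\beta\,\partial^\beta.\tag{S1}$$

Each $p_\beta$ is a polynomial of degree at most $|\beta|$ with bounded coefficients. It follows that $\mathcal GV\le-c_0V+C$ and $\mathcal GV\le-c_0q+C/N$. Integrating in time gives

$$\langle V\rangle_t\le e^{-c_0t}\langle V\rangle_0+C,\qquad \int_0^T\langle q\rangle_t\,dt\le C\langle V\rangle_0+\frac{CT}{N}.\tag{S2}$$

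We also use the normal symbol $f_X(x,y)=\langle y^*|X|x\rangle/\langle y^*|x\rangle$. Write $\bar D(y)=D(y^*)^*$, and similarly for $\bar A$ and $\bar\Psi$. On normal symbols, $\mathbf L^\dagger$ acts as

$$[2yD(x)+A(x)]\partial_x+[2x\bar D(y)+\bar A(y)]\partial_y+\frac1N\big[D(x)\partial_x^2+\bar D(y)\partial_y^2\big].\tag{S3}$$

## II. Motion near the fixed points and the separatrix

Let $U_j$ be the displacement by $\sqrt Nz_j$, and use local coordinates $u=\sqrt N(x-z_j,\,y-z_j^*)$. In these coordinates Eq. (S3) tends to

$$(J_ju)\cdot\nabla_u+D(z_j)\partial_{u_1}^2+D(z_j)^*\partial_{u_2}^2.$$

This defines a Gaussian Lindbladian $\mathbf L_j$.

**Lemma 1.** *Fix $t>0$ and an operator $X$ supported on finitely many Fock states. Then*

$$\big\|e^{t\mathbf L}(U_jXU_j^\dagger)-U_j(e^{t\mathbf L_j}X)U_j^\dagger\big\|_1\to0,$$

$$\limsup_{N\to\infty}\big\|e^{t\mathbf L}(U_jXU_{j'}^\dagger)\big\|_1\le e^{-c_0t}\|X\|_1\qquad(j\ne j').$$

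*Proof.* In the displaced frame, $\mathbf L-\mathbf L_j$ has degree at most four in $a,a^\dagger$, with coefficients $O(N^{-1/2})$. Gaussian evolution preserves the finiteness of all moments. Duhamel's formula and trace-norm contractivity give the first claim.

For $Y=U_jXU_{j'}^\dagger$ we have $\mathbf LY=N\theta Y+O(\sqrt N)$, where

$$\mathrm{Re}\,\theta=-\tfrac12\kappa_1|z_j-z_{j'}|^2-\tfrac12\kappa_2|z_j^2-z_{j'}^2|^2.$$

If $\mathrm{Re}\,\theta\le-c_0$, Duhamel's formula gives $e^{t\mathbf L}Y=O(N^{-1/2})$.

The only other case is $\{j,j'\}=\{1,2\}$ in limit (C). Write $Y=Y'\mathsf P$, where $\mathsf P=(-1)^{\hat n}$ and $Y'$ is localized at $z_j$ on both sides. Then $\mathbf LY=(\mathbf LY'-2\kappa_1aY'a^\dagger)\mathsf P$. The generator in parentheses tends to $\mathbf L_j-2N\kappa_1$, and $N\kappa_1>0$ is fixed. The first argument applies again. ∎

At a sink, $\mathbf L_j$ sends every state to a single Gaussian state. The characteristic functions converge to that of a state, so the convergence holds in trace norm. We denote the displaced limiting state by $\gamma_j$.

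At the saddle, let $(\ell,\ell^*)$ be a left eigenvector of $J_u$ for $\mu$. The eigenvalue equation gives

$$2\,\mathrm{Re}[D(z_u)\ell^2]=\big[\mu-\tfrac12\operatorname{div}b(z_u)\big]|\ell|^2>0.$$

Normalize $\ell$ so that this quantity equals $\mu$, and so that $\xi=\ell u_1+\ell^*u_2$ increases towards $\mathcal B_1$. On functions of $\xi$, the local generator is $\mu(\xi\partial_\xi+\partial_\xi^2)$. This has two consequences.

- From a coherent state with $\xi=\xi_0$, the Husimi law of $\xi$ at time $t$ is Gaussian, with mean $e^{\mu t}\xi_0$ and variance $e^{2\mu t}-1+2|\ell|^2$.
- From a state supported on finitely many Fock states, the characteristic function of $\xi$ tends to zero at every nonzero argument. The Husimi mass of any bounded set therefore tends to zero.

**Lemma 2.** *Fix a compact set $\mathcal K$. Let $\mathcal B_i^M$ consist of the points of $\mathcal K\cap\mathcal B_i$ at distance at least $M/\sqrt N$ from the separatrix. For every initial state, $0\le M\le c_0\sqrt N$ and $t\le N^2$,*

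$$Q_t(\mathcal B_i)\ge Q_0(\mathcal B_i^M)-Ce^{-c_0M}.$$

*Proof.* Take $i=1$. Choose a smooth $\eta$ that is positive on $\mathcal B_1$, negative on $\mathcal B_2$, and has nonzero gradient on the separatrix. Invariance of the separatrix gives $b\cdot\nabla\eta=\Upsilon\eta$, with $\Upsilon$ smooth and $\Upsilon(z_u)=\mu$.

Fix $v$ such that $\{V<v\}$ contains $\mathcal K$ and the fixed points. Replacing $\eta$ by $\eta e^{-CV}$ adds $C|b\cdot\nabla V|$ to $\Upsilon$. We may thus assume $\Upsilon\ge c_0$ on $\{V\le v+1\}$, outside small discs around the sinks.

Let $\psi$ be smooth, nondecreasing and zero up to $v$. Make it so large at $v+1$ that $\chi=\eta-\psi(V)\le-1$ on $\{V=v+1\}$. Extend $\chi$ smoothly with values below $-1/2$, making it constant outside a compact set. Then $\chi\le0$ off $\mathcal B_1$, and for some $\delta>0$,

$$b\cdot\nabla\chi\ge\Upsilon\eta\ge\Upsilon\chi\qquad\text{wherever }|\chi|\le\delta.$$

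Choose $M'=c_0M$ so that $\sqrt N\chi\ge2M'$ on $\mathcal B_1^M$. Set

$$\varphi_t=g(M_t-\sqrt N\chi),\qquad g(x)=(1+e^{-x})^{-1},\qquad M_t=M'+(1+t)^{1/8}.$$

The higher derivatives of $g$ are bounded by multiples of $g'$. Equation (S1) therefore gives

$$(\partial_t+\mathcal G)\varphi_t\le(C-\sqrt N\,b\cdot\nabla\chi)\,g'.$$

Where $|\chi|\le\delta$, the right side is negative unless $\sqrt N\chi\le C$. Since $g'\le e^{\sqrt N\chi-M_t}$, it is at most $Ce^{-M_t}$ throughout this region. Where $|\chi|>\delta$, it is at most $C\sqrt Ne^{-\delta\sqrt N/2}$.

Integration up to time $N^2$ yields $\langle\varphi_t\rangle_t\le\langle\varphi_0\rangle_0+Ce^{-M'}$. The claim follows because $\varphi_t\ge1-e^{-M'}$ off $\mathcal B_1$, while $\varphi_0\le e^{1-M'}$ on $\mathcal B_1^M$. ∎

Define the observable

$$E=e^{N^2\mathbf L^\dagger}\mathrm{Op}(1_{\mathcal B_1}),\qquad 0\le E\le1.$$

It gives the probability of lying in $\mathcal B_1$ at time $N^2$. Its symbol $f=f_E$ is entire, and

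$$\partial_xf=\sqrt N\,\frac{\langle y^*|E(a^\dagger-\sqrt Ny)|x\rangle}{\langle y^*|x\rangle}.\tag{S4}$$

A similar formula holds for $\partial_yf$. With $x'=y^*$, we obtain

$$|f|\le e^{N|x-x'|^2/2},\qquad|\nabla f|\le C\sqrt N\big(1+\sqrt N|x-x'|\big)e^{N|x-x'|^2/2}.\tag{S5}$$

For $z\in\mathcal B_2$ in a compact set, Lemma 2 gives

$$\|E|z\rangle\|^2\le\langle z|E|z\rangle\le Ce^{-c_0\sqrt N\,\mathrm{dist}(z,\partial\mathcal B_1)}.\tag{S6}$$

The same bound holds for $1-E$ when $z\in\mathcal B_1$.

**Lemma 3.** *In the local coordinates at $z_1$, $z_2$ and $z_u$, the symbol $f$ converges locally uniformly on $\mathbb C^2$ to $1$, $0$ and $\mathcal N(\xi)$, respectively. Here $\mathcal N$ is the standard normal distribution function.*

*Proof.* By Eq. (S5) and Vitali's theorem, it suffices to take $u_2=u_1^*$. At the sinks, use Eq. (S6).

At the saddle, evolve the coherent state for a fixed time $L$ using Lemma 1. Then apply Lemma 2 to both basins. This bounds $f$ between $Q_L(\mathcal B_1^M)-Ce^{-c_0M}$ and $1-Q_L(\mathcal B_2^M)+Ce^{-c_0M}$. Let $N$, $L$ and $M$ tend to infinity in that order. The Gaussian law of $\xi$ shows that both bounds tend to $\mathcal N(\xi)$. ∎

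## III. The slow subspace

We use the norm $\|R\|=\|W^{1/2}RW^{1/2}\|_1$ with $W=1+\hat n^2/N^3$. Giving the Lyapunov function a small weight is a device borrowed from Ref. [18].

**Lemma 4.** *For large $N$, the spectrum with real part above $-1/N$ consists of $0$ and $-\lambda\le0$, counted with multiplicity. There is $p\in[0,1]$ such that, for $\sigma$ in the domain of $\mathbf L$,*

$$\mathrm{Tr}(E\,\mathbf L\sigma)=-\lambda\big[\mathrm{Tr}(E\sigma)-p\,\mathrm{Tr}\,\sigma\big]+O(e^{-N\omega_N})\big(\|\sigma\|+\|\mathbf L\sigma\|\big),\tag{S7}$$

*with $\omega_N\to\infty$. If $\lambda>0$, then $p$ is the steady-state value of $Q(\mathcal B_1)$.*

*Proof.* *Step 1: localized states.* Suppose that $N\langle q\rangle\le C$. For a large fixed $R$, almost all the Husimi mass lies in three discs of radius $R/\sqrt N$ around the fixed points. The quantized indicator of each disc is a displaced copy of a fixed compact operator.

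Up to an arbitrarily small trace-norm error, we therefore have $\rho=\sum U_jX_{jj'}U_{j'}^\dagger$, with the $X_{jj'}$ in a fixed finite-dimensional space. For a large fixed $L$ and then large $N$, Sec. II gives

$$e^{L\mathbf L}\rho=p_1\gamma_1+p_2\gamma_2+\rho_u+\text{(arbitrarily small error)}.\tag{S8}$$

Here $\rho_u\ge0$ has trace $\mathrm{Tr}\,X_{uu}$, and its Husimi mass in the three discs is arbitrarily small.

*Step 2: time averages.* Start with $\langle V\rangle\le C$, and average the solution over a time $T\ge N/4$. By Eq. (S2), the average $\bar\rho$ satisfies the hypothesis of Step 1. It also satisfies $\|e^{t\mathbf L}\bar\rho-\bar\rho\|_1\le2t/T$.

Comparing the masses in the three discs on both sides of Eq. (S8) shows that $\mathrm{Tr}\,\rho_u$ is arbitrarily small. So $\bar\rho$ is within $o(1)$ of a mixture of $\gamma_1$ and $\gamma_2$.

Apply this with initial state $\gamma_i$ and $T=N^2$. Lemma 2 identifies the mixture as $\gamma_i$. Consequently $\|e^{t\mathbf L}\gamma_i-\gamma_i\|_1=o(1)$, uniformly for $t\le N$.

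*Step 3: general states.* Let $\langle V\rangle_0\le N^2$. Then $\langle V\rangle\le C$ from time $N/4$ onwards. By Step 2 and Markov's inequality, there is a time in $[N/4,N/2]$ at which $N\langle q\rangle\le C$ and the mass near $z_u$ is $o(1)$. Applying Steps 1 and 2 from that time gives, uniformly in $\rho$,

$$\|e^{N\mathbf L}\rho-\Pi\rho\|_1=o(1),\qquad \Pi\rho=Q_N(\mathcal B_1)\gamma_1+Q_N(\mathcal B_2)\gamma_2.$$

*Step 4: the spectrum.* Any state with $\langle V\rangle\le C$ satisfies $\|W^{1/2}\rho W^{1/2}-\rho\|_1=O(N^{-1/2})$. So Step 3 also holds in the norm $\|\cdot\|$.

If instead $\langle V\rangle_0>N^2$, then $\|\rho\|\ge c_0\langle V\rangle_0/N$. In that case Eq. (S2) gives $\|e^{N\mathbf L}\rho\|+\|\Pi\rho\|=o(\|\rho\|)$.

Every operator is a combination of four positive ones of comparable total norm. Hence $\|e^{N\mathbf L}-\Pi\|\to0$ in operator norm. The map $\Pi$ is uniformly bounded, has rank two, and satisfies $\Pi\gamma_i=\gamma_i+o(1)$.

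It follows that $e^{N\mathbf L}$ has a rank-two spectral projection $\Pi_s$, associated with its spectrum near $1$, and that $\|e^{N\mathbf L}(1-\Pi_s)\|\to0$. This projection commutes with the semigroup.

On the range of $\Pi_s$, conservation of the trace gives the eigenvalue $0$. The traceless line in this range is invariant and closed under taking adjoints. Its eigenvalue $-\lambda$ is therefore real, and it is nonpositive by contractivity.

If $\lambda>0$, then $\mathbf L\Pi_s\sigma=-\lambda(\Pi_s\sigma-\rho_{\rm ss}\mathrm{Tr}\,\sigma)$. If $\lambda=0$, boundedness of the semigroup gives $\mathbf L\Pi_s=0$. Finally, $\|e^{N^2\mathbf L}(1-\Pi_s)\|\le e^{-N\omega_N}$ with $\omega_N\to\infty$. Taking the trace against $E$ proves Eq. (S7). ∎

It now suffices to construct $\sigma_1$ and $\sigma_2$ such that

$$\frac{\mathrm{Tr}(E\sigma_i)}{\mathrm{Tr}\,\sigma_i}\to\delta_{i1},\qquad\left|\frac{\mathrm{Tr}(E\,\mathbf L\sigma_i)}{\mathrm{Tr}\,\sigma_i}\right|\simeq\Gamma_i.\tag{S9}$$

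In our constructions the norms are at most $e^{CN}$, and the traces and fluxes are at least $e^{-CN}$ in modulus. The remainder in Eq. (S7) is thus negligible, and

$$\Gamma_1\simeq\lambda[1-p+o(1)],\qquad\Gamma_2\simeq\lambda[p+o(1)].$$

Adding these relations gives $\lambda\simeq\Gamma_1+\Gamma_2>0$. It also gives $p=\Gamma_2/(\Gamma_1+\Gamma_2)+o(1)$.

## IV. Flux through the saddle

The stationary complex-P weight [14,15] is

$$P=\frac{e^{N\phi}}{D(x)\bar D(y)},\qquad\phi=2xy+\Psi(x)+\bar\Psi(y).$$

For a surface $\Sigma\subset\mathbb C^2$, define

$$\sigma=\int_\Sigma P\,\frac{|x\rangle\langle y^*|}{\langle y^*|x\rangle}\,dx\wedge dy.\tag{S10}$$

The trace norm of the integrand is $e^{NG(x,y^*)}/|D\bar D|$. By Eq. (S3), $P$ times the symbol of $\mathbf L^\dagger E$ equals $N^{-1}[\partial_x(PD\,\partial_xf)+\partial_y(P\bar D\,\partial_yf)]$. Stokes' theorem gives

$$\mathrm{Tr}(E\,\mathbf L\sigma)=\int_{\partial\Sigma}\Omega,\qquad\Omega=\frac PN\big(D\,\partial_xf\,dy-\bar D\,\partial_yf\,dx\big).\tag{S11}$$

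Let $H_j$ be the Hessian of $\phi$ at $(z_j,z_j^*)$, and $P_j$ the value of $P$ there. In limit (C) we need only $H_u$, and use its limiting value. Equation (S3) shows that

$$J_j=\mathrm{diag}\big(D(z_j),D(z_j)^*\big)H_j,\qquad \det J_j=|D(z_j)|^2\det H_j.\tag{S12}$$

**Lemma 5.** *Let a curve with parameter $r$ pass smoothly through $(z_u,z_u^*)$ at $r=0$. Suppose that $|P\nabla f|\le C\sqrt N|P_u|e^{-c_0\sqrt N|r|}$ for $|r|\le r_0$. Suppose also that the rest of the curve contributes $o(|P_u|/N)$ to $\int\Omega$. Then*

$$\left|\int\Omega\right|\simeq\frac{\mu|P_u|}{N\sqrt{|\det H_u|}}.\tag{S13}$$

*Proof.* Write $D=D(z_u)$ and $w=D\ell u_2-D^*\ell^*u_1$. By Lemma 3 and dominated convergence,

$$\frac N{P_u}\int\Omega\to\frac1{\sqrt{2\pi}}\int e^{(u^TH_uu-\xi^2)/2}\,dw,$$

where the last integral runs along the tangent line.

The vector $e=(D\ell,D^*\ell^*)$ satisfies $H_ue=\mu(\ell,\ell^*)$, $\xi(e)=\mu$ and $w(e)=0$. It therefore lies in the kernel of the quadratic form $u^TH_uu-\xi^2$. That form must equal $a_0w^2$ for some constant $a_0$.

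The map $u\mapsto(\xi,w)$ has determinant $\mu$, so $\det H_u=a_0\mu^2$. The assumed bound passes to the limit and forces $\mathrm{Re}(a_0w^2)<0$ on the tangent line away from the origin. The normalized Gaussian integral then has modulus $|a_0|^{-1/2}$. ∎

## V. Proof of Theorem 1

Put $d=iK_2/2$ and $\zeta=e^{ds}$. For a point $x_0$, define $x$ and $x'$ by the polynomial identity

$$(X-x)(X-x')=\zeta(X-x_0)^2+(1-\zeta)D(X)/d.\tag{S14}$$

At $s=0$ we have $x=x'=x_0$. Differentiating in $s$ and setting $X=x$ or $X=x'$ gives Eq. (6). Setting $X$ equal to a zero of $D$ shows that neither root reaches that zero unless $x_0$ equals it.

The roots are

$$x,x'=z_c+\zeta(x_0-z_c)\pm\sqrt{1-\zeta}\,\sqrt{z_a^2-\zeta(x_0-z_c)^2}.\tag{S15}$$

Let $x_0$ run along an admissible path for $z_i$. Set $s=r^2$ with $|r|\le\sqrt{s_0}$, and replace $\pm$ by $\pm\operatorname{sgn}r$. Condition 3 says that the second radicand never vanishes, so it has a continuous square root on this parameter rectangle.

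For the first square root take the principal branch, which is continuous because $|\zeta|\le1$. The resulting surface is smooth across $r=0$. If $\kappa_2=0$, it can have square-root singularities at isolated values $r\ne0$. A reparametrization makes it piecewise smooth.

Continue $\Psi(x)$ and $\Psi(x')$ over the rectangle from their common values at $r=0$. Define $\sigma_i$ by Eq. (S10) with $y=x'^*$. Equation (7) gives

$$\mathrm{Re}\,\phi\le G\le\Phi(x_0)-\kappa_1r^2/2.\tag{S16}$$

By condition 1, the last expression has a unique nondegenerate maximum at $x_0=z_i$, $r=0$. This is also a critical point of $\phi$. Laplace's method, with Lemma 3 and the bound (S5), yields

$$|\mathrm{Tr}\,\sigma_i|\simeq\frac{2\pi|P_i|}{N\sqrt{|\det H_i|}},\qquad\frac{\mathrm{Tr}(E\sigma_i)}{\mathrm{Tr}\,\sigma_i}\to\delta_{i1}.\tag{S17}$$

The Jacobian of the parametrization cancels against the corresponding factor in the Gaussian determinant.

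On the side of the rectangle where the path starts, Eqs. (S5) and (S16) verify the hypotheses of Lemma 5. On the opposite side, $G\le\Phi(z_u)-c_0$ by condition 2. The same bound holds at $r=\pm\sqrt{s_0}$, because $\kappa_1s_0/2>\delta\Phi_i$. These three sides contribute exponentially less than the first.

Divide Eq. (S13) by Eq. (S17) and use Eq. (S12). This gives Eq. (S9) with the rates of Eq. (4). ∎

## VI. Proof of Theorem 2

Rotate the phase so that $h=\Lambda_1/K_2>0$. Then

$$\Phi=2|z|^2+4\,\mathrm{Re}(k\ln z+h/z),$$

and condition 3 only requires the path to avoid the origin. The fixed points are $z=h/(n+k)$, where $n=|z|^2$ is a root of

$$\mathcal C(n)=n|n+k|^2-h^2=(n-n_1)(n-n_u)(n-n_2).$$

Direct differentiation gives $\det J=|K_2|^2\mathcal C'(n)$. The trace is negative, so the system is bistable, with the middle root as the saddle.

Three positive roots require $\mathrm{Re}\,k<0$, and hence $\mathrm{Im}\,k\ne0$. Reflecting the plane if necessary, assume $\beta=-\mathrm{Im}\,k>0$. Since $\mathcal C$ increases for $n\ge-\mathrm{Re}\,k$, both $n_1$ and $n_u$ are smaller than $-\mathrm{Re}\,k$.

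In polar coordinates $z=\varrho e^{i\theta}$,

$$\tfrac14\partial_\theta\Phi=\beta-\frac h\varrho\sin\theta.$$

For $\varrho<\varrho_*=h/\beta$, there is an angular minimum with $\theta\in(\pi/2,\pi)$ and an angular maximum with $\theta\in(0,\pi/2)$. We call these curves the valley and the ridge. Along the valley, with $n=\varrho^2$,

$$\frac\varrho4\frac{d\Phi}{d\varrho}=n+\mathrm{Re}\,k+\sqrt{h^2/n-\beta^2}.\tag{S18}$$

Where $n+\mathrm{Re}\,k<0$, this is a positive smooth multiple of $-\mathcal C(n)$. Elsewhere it is positive. So along the valley $\Phi$ rises from $-\infty$ to $z_1$, falls to $z_u$, and rises again up to $n=n_2$.

For $z_1$, follow the valley inward from $z_u$, stopping close to the origin. This path is admissible. For $z_2$ there are three cases.

1. If $n_2+\mathrm{Re}\,k<0$, then $z_2$ lies in the valley. Follow the valley outward through $z_2$ to $\varrho_*$. Beyond $z_2$, the sum $n+\mathrm{Re}\,k$ cannot vanish, since that would give $\mathcal C(n)=n\beta^2-h^2\le0$. Thus $\Phi$ decreases there. Continue clockwise on the circle $\varrho=\varrho_*$, where $\Phi$ decreases without bound.

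2. If $n_2+\mathrm{Re}\,k>0$, then $z_2$ lies on the ridge. Follow the valley out to $\varrho=\sqrt{n_2}$, make one clockwise turn, and return along the valley. The unique maximum is at $z_2$. The final value of $\Phi$ is $8\pi\beta$ below the initial one.

3. If $n_2+\mathrm{Re}\,k=0$, use the second path. It is continuously differentiable at $z_2$ and has a strict maximum there. It therefore passes between the two opposite descending sectors of this nondegenerate saddle of $\Phi$. A local deformation makes the maximum nondegenerate.

In every case the path from $z_u$ to $z_i$ stays in the upper half-plane. At the fixed points, therefore,

$$\Phi=6n-4\,\mathrm{Re}[k\ln(n+k)]+\text{const},$$

with the principal logarithm. Adding $2n\ln[h^2/(n|n+k|^2)]$, which vanishes at the roots, gives a function with derivative $2\ln[h^2/(n|n+k|^2)]$. This proves the exponent in Eq. (8).

The prefactor and $\mu$ follow from $|D|\propto n$, $\det J=|K_2|^2\mathcal C'(n)$ and $\mathrm{tr}\,J_u=-2\bar\kappa$. ∎

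## VII. Proof of Theorem 3

In limit (S) the sinks are $z_{1,2}=\pm[\nu/(\nu+c)]^{1/2}$. The Jacobians satisfy

$$\det J_i=4|K_2|^2\nu(\nu+\mathrm{Re}\,c)/N^2>0,\qquad\det J_u=|K_2|^2(|k|^2-1)<0.$$

In both limits we normalize the weight as

$$P=(1-x^2)^{c-1}(1-y^2)^{c^*-1}e^{2Nxy},\qquad P_u=1.$$

*Step 1: the surface.* Choose $\omega$ with $|\omega|=1$, $\mathrm{Re}\,\omega<0$ and $\beta=-\mathrm{Re}(c\omega)>0$. Set

$$x(r)=\operatorname{sgn}(r)\sqrt{1-e^{\omega r^2}},\qquad r\in\mathbb R.$$

In limit (S), take $\beta$ sufficiently close to its supremum, which is $\beta_*=\min_{t\ge0}|t+c|$. In limit (C), take $\omega=iK_2/|K_2|$, so that $\beta=N\kappa_1/(2|K_2|)$ is a positive constant.

Define $\sigma_1$ by Eq. (S10), with $x=x(r)$, $y=x(r')^*$ and $r+r'>0$. Let $\sigma_2$ be its parity image. The curve is bounded, and

$$|(1-x^2)^{c-1}dx|\le C(1+|r|)e^{-\beta r^2}dr.$$

The integrals therefore converge, and Eq. (S11) has no boundary term at infinity.

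Euler's Beta integral, with its contour rotated, gives

$$m_l=\int_{r>0}x^l(1-x^2)^{c-1}dx=\tfrac12\mathrm B\Big(\frac{l+1}2,c\Big).$$

Expanding $e^{2Nxy}$ shows that the integral of $P$ over the whole $(r,r')$ plane is $Z$. By symmetry, $\mathrm{Tr}\,\sigma_1=Z/2$ exactly.

*Step 2: the normalization.* Put $w_l=(2N)^l|m_l|^2/l!$, so that $Z=4\sum_{l\text{ even}}w_l$.

In limit (S), Stirling's formula gives $w_l=e^{S(l/2)}$ up to powers of $N+l$, where

$$S(t)=2\int_0^t\ln\frac N{|t'+c|}\,dt'.$$

The unique maximum of $S$ is at $t=\nu$, with $S''(\nu)=-2(\nu+\mathrm{Re}\,c)/N^2$. Near it, $4w_{2t}\simeq\sqrt{\pi/t}\;e^{S(t)}/|c|$.

In limit (C), $\mathrm B(t+\frac12,c)\simeq\Gamma(c)t^{-c}$ at large $t$. The $w_l$ are then Poisson weights multiplied by a power of $l$. Summing in the two cases gives

$$Z\simeq\frac{\pi N\,e^{S(\nu)}}{|c|\sqrt{\nu(\nu+\mathrm{Re}\,c)}}\quad\text{(S)},\qquad Z\simeq\tfrac12|\Gamma(c)|^2N^{-2\,\mathrm{Re}\,c}e^{2N}\quad\text{(C)}.\tag{S19}$$

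In both limits the weights concentrate at $l=2\nu+o(N)$. There $m_{l+1}/m_l\to z_1$.

*Step 3: the population.* Let $\sigma_+$ be the part of $\sigma_1$ with $r,r'>0$. Expanding the factor $e^{Nxy}$ that remains after division by the coherent-state overlap writes $\sigma_+$ as a sum of positive rank-one operators. Its trace is $\sum_lw_l\simeq Z/2$. By Step 2,

$$\mathrm{Tr}\Big[\Big(\frac a{\sqrt N}-z_1\Big)^\dagger\Big(\frac a{\sqrt N}-z_1\Big)\sigma_+\Big]=\sum_l\frac{(2N)^l}{l!}|m_{l+1}-z_1m_l|^2=o(Z).$$

Its Husimi measure thus concentrates at $z_1$, and Lemma 2 gives $\mathrm{Tr}(E\sigma_+)\simeq Z/2$.

The remainder $\sigma_1-\sigma_+$ comes from $rr'<0$. For $r>0$, the point $x(r)$ lies in the sector $|\arg x|\le\pi/4$ and in the disc with diameter $[0,\sqrt2]$. It also satisfies $|x(r)|\le r$. Hence, for $rr'<0$,

$$|x(r)+x(r')|^2\le\min(2,\,r^2+r'^2).$$

Inserting this into the trace-norm weight gives

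$$\|\sigma_1-\sigma_+\|_1\le Ce^{\max(N-2\beta,\,0)}.\tag{S20}$$

In limit (C), this is $o(Z)$ by Eq. (S19).

In limit (S), let $t_0\geq0$ minimize $|t+c|$. The integrand of $S$ is positive on $[0,\nu)$, and $|t_0+t+c|\le\beta_*+t$ for $t\ge0$. Therefore

$$S(\nu)\ge2\int_0^{N-\beta_*}\ln\frac N{\beta_*+t}\,dt=2\Big[N-\beta_*-\beta_*\ln\frac N{\beta_*}\Big].$$

The right side is a positive multiple of $N$. It exceeds $N-2\beta_*$ by at least $(1-2/e)N$. So Eq. (S20) is again $o(Z)$, which proves the first condition in Eq. (S9).

*Step 4: the flux.* The boundary is $r'=-r$, where $y^*=-x$. On it,

$$|\Omega|\le\frac CN(1+|r|)\,e^{-2\beta r^2}e^{-2N|x|^2}|\nabla f|\,dr.$$

In limit (S), $\beta$ is proportional to $N$, so Eq. (S5) verifies the hypotheses of Lemma 5.

In limit (C), the limiting flow obeys

$$\frac d{dt}(1-z^2)=2iK_2|z|^2(1-z^2).$$

The curve $x(r)$ is therefore the unstable manifold of the origin. The points $x(r)$ and $-x(r)$ lie in opposite basins, at distance at least $c_0\min(|r|,1)$ from the separatrix.

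In Eq. (S4) we may replace $E$ by $1-E$, changing only the sign. Use whichever of the two is small on $|y^*\rangle$ according to Eq. (S6), and treat $\partial_yf$ in the same way. This improves the gradient bound in Eq. (S5) by a factor $Ce^{-c_0\sqrt N\min(|r|,1)}$. Lemma 5 again applies.

Finally, $N\sqrt{|\det H_u|}\simeq2\sqrt{N^2-|c|^2}$. Dividing Eq. (S13) by $Z/2$ gives

$$\Gamma_1=\Gamma_2\simeq\frac{\mu}{Z\sqrt{N^2-|c|^2}},$$

which proves Eq. (9). Substituting Eq. (S19) gives Eq. (4) in limit (S). In limit (C) it gives Eq. (10), after multiplying the generator by $N$. ∎
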